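\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the central limit theorem for stationary random fields under $\theta$-lex-weak dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Curato, Stelzer and Str\"oh for stationary, not necessarily ergodic, $\theta$-lex-weakly dependent random fields. The weights in Lindeberg's telescoping sum are shifted to the origin and averaged into one bounded random variable. Every weak-$*$ limit of this average is shift invariant, and invariance makes the error in the characteristic function vanish. No ergodic theorem, blocking or quantile inequality is used. The argument also proves, in full, the theorem of Dedecker on which the original proof rests.
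\end{abstract}

\noindent{\it MSC 2020: primary 60F05, 60G60; secondary 60G10.}

\medskip
\noindent{\it Keywords: stationary random fields, weak dependence, central limit theorems, Lindeberg method, projective criterion.}

\section{Introduction}

Inference from spatial and spatio-temporal data relies on limit theorems for sums of a stationary random field over growing windows. For L\'evy-driven models, such as mixed moving average and ambit fields, strong mixing is hard to verify. Curato, Stelzer and Str\"oh \cite{CSS} therefore introduced $\theta$-lex-weak dependence, which controls only the covariance between a Lipschitz function of one site and a bounded function of its distant lexicographic past. Their main result \cite[Theorem 2.9]{CSS} is a central limit theorem with a mixed Gaussian limit. It needs no ergodicity and allows any windows with negligible boundary.

Since this condition is one-sided, Bolthausen's short proof for mixing fields \cite{B} does not apply. Cohen \cite{C} treats the lexicographic order, but for ergodic martingale differences. The proof in \cite{CSS} has two layers. First, three lemmas, which use quantile functions and the covariance inequality of Dedecker and Doukhan \cite{DD}, verify a projective criterion. Then the central limit theorem of Dedecker \cite[Theorem 1]{D} is invoked, and most of the difficulty lies there.

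Dedecker's proof is the closest earlier work. It uses Lindeberg's method in the form developed by Rio \cite{R}; a detailed version, adapted to weighted sums, is given by El Machkouri and Stoica \cite[Section 3.1]{ES}. There the field is exchanged for an auxiliary Gaussian field and the covariance series is cut at a finite range. The second-order term is then conditioned on a tail $\sigma$-algebra, truncated, treated with a mean ergodic theorem and summed by parts. This produces third derivatives of the test function, which require a second round of estimates. Several auxiliary parameters have to be sent to infinity after the sample size.

We replace both layers. The first becomes a single truncation inequality. For the second, we write the whole error in the characteristic function as one expectation at the origin, against a random weight $U_n$ with $|U_n|\leq1$. If $U$ is a weak-$*$ limit of $U_n$, the error tends to
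\[
\frac{t^2}{2}\Big(E[U\sigma^2]-\sum_{k\in\Z^m}E[UX_0X_k]\Big),
\qquad\text{where }\sigma^2=\sum_{k\in\Z^m}E[X_0X_k\mid\I]
\]
and $\I$ is the invariant $\sigma$-algebra. A counting argument shows that $U$ is shift invariant, so this expression is zero by the definition of conditional expectation. This observation takes the place of the entire treatment of the second-order term described above, and the only limit taken in the main argument is $n\to\infty$. The results we use without proof are dominated convergence, martingale convergence, weak-$*$ compactness and L\'evy's continuity theorem.

Several ingredients are borrowed. The lexicographic telescoping, the removal of past sites in order of their distance, and the preliminary facts in Lemma \ref{lem} come from \cite{D,R}. The bound \eqref{condexp} is part of \cite[Lemma 5.1]{CSS}. All of these are proved again below. The invariance of weak limits of averages is a classical device, familiar from the Krylov--Bogolyubov argument and from proofs of the mean ergodic theorem; see \cite{K}. Our contribution is to apply it to the Lindeberg weights, which we have not seen done before.

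Section \ref{sec2} contains the definitions and the statements, and Section \ref{sec3} the proofs.

\section{Weak dependence and central limit theorems}\label{sec2}

\subsection{Notations}

For $k\in\Z^m$ we write $|k|$ for the maximum norm, and for a set $A$ we write $|A|$ for its cardinality. The symbol $<$ between sites denotes the lexicographic order. It is total and translation invariant, and the standard basis vectors are positive. We put
\[
V=\{k\in\Z^m:k<0\},\qquad V^h=\{k\in V:|k|\geq h\},\quad h\in\N.
\]

Throughout, $X=(X_k)_{k\in\Z^m}$ is a strictly stationary real-valued random field. Our statements depend only on its law, so we take $X$ to be the coordinate field on $\R^{\Z^m}$. The shifts $T^j$, defined by $X_k\circ T^j=X_{k+j}$, preserve $P$, and $\I$ is the $\sigma$-algebra of Borel sets invariant under all of them. A random variable $Y$ is called \emph{invariant} if it is a.s.\ equal to an $\I$-measurable one. Equivalently, $Y\circ T^v=Y$ a.s.\ for each standard basis vector $v$. We let $\F_h$ be the $\sigma$-algebra generated by $(X_k)_{k\in V^h}$ and the null sets. For finite $A\subset\Z^m$ we write $X_A=(X_k)_{k\in A}$ and $S(A)=\sum_{k\in A}X_k$.

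The boundary $\partial D$ of $D\subset\Z^m$ consists of the sites of $D$ at distance one from a site outside $D$. Any $k$ is a sum of $|k|$ steps of norm one. If $j\in D$ and $j+k\notin D$, one of these steps starts in $\partial D$. Hence
\begin{equation}\label{bdry}
|\{j\in D:j+k\notin D\}|\leq|k|\,|\partial D|.
\end{equation}
We fix non-empty finite sets $D_n\subset\Z^m$ with $|D_n|\to\infty$ and $|\partial D_n|/|D_n|\to0$.

\subsection{Weak dependence properties}\label{sec2-2}

For stationary fields on $\Z^m$, Definition 2.1 of \cite{CSS} reads as follows.

\begin{Definition}
The $\theta$-lex-coefficients of $X$ are
\[
\theta(h)=\sup|Cov(F(X_\Gamma),G(X_0))|,\qquad h\in\N,
\]
where $\Gamma$ ranges over the finite subsets of $V^h$, $F$ over the real Borel functions with $|F|\leq1$, and $G$ over the bounded real functions with Lipschitz constant at most one. The field is $\theta$-lex-weakly dependent if $\theta(h)\to0$.
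\end{Definition}

The dependence will enter only through Dedecker's projective criterion
\begin{equation}\label{proj}
\sum_{k\in V}c_k<\infty,\qquad\text{where }c_k=E\big|X_k\,E[X_0\mid\F_{|k|}]\big|.
\end{equation}

\begin{Proposition}\label{prop}
Let $X$ be centered with $E|X_0|^{2+\delta}<\infty$ for some $\delta>0$. If
\begin{equation}\label{rate}
\sum_{h\geq1}h^{m(1+1/\delta)-1}\theta(h)<\infty,
\end{equation}
then \eqref{proj} holds.
\end{Proposition}
\begin{proof}
See Section \ref{sec3-1}.
\end{proof}

\subsection{Central limit theorems}\label{sec2-3}

\begin{Theorem}[{\cite[Theorem 2.9]{CSS}}]\label{main}
Let $X$ be centered with $E|X_0|^{2+\delta}<\infty$ for some $\delta>0$, and let $\theta(h)=\mathcal{O}(h^{-\alpha})$ for some $\alpha>m(1+\frac1\delta)$. Then the series
\[
\sigma^2=\sum_{k\in\Z^m}E[X_0X_k\mid\I]
\]
converges absolutely, a.s.\ and in $L^1$, its sum is non-negative, and
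\[
|D_n|^{-1/2}\sum_{j\in D_n}X_j\xrightarrow{\ d\ }\varepsilon\sigma\qquad(n\to\infty),
\]
where $\varepsilon$ is standard normal and independent of $\sigma^2$.
\end{Theorem}

The assumed rate implies \eqref{rate}. By Proposition \ref{prop}, Theorem \ref{main} is therefore a special case of the next result, which we prove from scratch.

\begin{Theorem}[{\cite[Theorem 1]{D}}]\label{general}
The conclusions of Theorem \ref{main} hold for every centered, square-integrable stationary field satisfying \eqref{proj}.
\end{Theorem}
\begin{proof}
See Section \ref{sec3-2}.
\end{proof}

\section{Proofs}\label{sec3}

\subsection{Proof of Section \ref{sec2-2}}\label{sec3-1}

\begin{proof}[Proof of Proposition \ref{prop}]
In the definition of $\theta(h)$, take $F(X_\Gamma)$ to be the sign of $E[X_0\mid X_\Gamma]$ and $G(x)=\max(-r,\min(x,r))$. Letting $r\to\infty$ gives $E|E[X_0\mid X_\Gamma]|\leq\theta(h)$, because $X_0$ is centered. Letting $\Gamma\uparrow V^h$, martingale convergence gives
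\begin{equation}\label{condexp}
E\big|E[X_0\mid\F_h]\big|\leq\theta(h).
\end{equation}
Let $k\in V$ and $M>0$. Since $X_k$ is $\F_{|k|}$-measurable, splitting at $|X_k|=M$ yields
\[
c_k\leq M\theta(|k|)+E\big[|X_kX_0|\one_{\{|X_k|>M\}}\big]
\leq M\theta(|k|)+2E\big[X_0^2\one_{\{|X_0|>M\}}\big].
\]
For the second inequality, note that on $\{|X_k|>M\}$ the larger of $X_k^2$ and $X_0^2$ exceeds $M^2$ and bounds $|X_kX_0|$. Now choose $M=|k|^{m/\delta}$. At most $3^m|X_0|^\delta$ sites $k\neq0$ satisfy $|k|^m<|X_0|^\delta$, so
\[
\sum_{k\in V}c_k\leq\sum_{k\in V}|k|^{m/\delta}\theta(|k|)+2\cdot3^mE|X_0|^{2+\delta}.
\]
This is finite by \eqref{rate}, since there are $\mathcal{O}(h^{m-1})$ sites of norm $h$.
\end{proof}

\subsection{Proofs of Section \ref{sec2-3}}\label{sec3-2}

From now on $X$ satisfies the assumptions of Theorem \ref{general}. Conditioning on $\F_{|k|}$ shows that, for $k\in V$ and complex-valued $F$,
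\begin{equation}\label{cov}
|E[FX_0]|\leq c_k\qquad\text{if $F$ is $\F_{|k|}$-measurable and }|F|\leq|X_k|.
\end{equation}
Put $\gamma_k=E[X_0X_k\mid\I]$. By stationarity, $E[X_jX_{j+k}\mid\I]=\gamma_k=\gamma_{-k}$ for all $j$ and $k$.

\begin{Lemma}\label{lem}
\begin{enumerate}
\item[(i)] Invariant random variables are $\F_h$-measurable for every $h$.
\item[(ii)] $C:=\sum_{k\in\Z^m}E|\gamma_k|<\infty$ and $\sigma^2=\gamma_0+2\sum_{k\in V}\gamma_k\geq0$ a.s.
\item[(iii)] $E[S(A)^2]\leq C|A|$ for every finite set $A$, and $E[X_0\mid\I]=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Approximate an invariant indicator in $L^1$ by a function of finitely many coordinates. Shifting by $(-r,0,\ldots,0)$ leaves the indicator and the approximation error unchanged. For large $r$ it moves these coordinates into $V^h$.

(ii), (iii) By (i) we may take $F=X_k\,\mathrm{sign}(\gamma_k)$ in \eqref{cov}. Thus $E|\gamma_k|\leq c_k$ for $k\in V$, and $C<\infty$. For finite $A$,
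\[
0\leq E[S(A)^2\mid\I]=\sum_{k\in\Z^m}|\{j\in A:j+k\in A\}|\,\gamma_k.
\]
Taking expectations gives $E[S(A)^2]\leq C|A|$. Taking $A=D_n$, dividing by $|D_n|$, and using \eqref{bdry} and dominated convergence gives $\sigma^2\geq0$. Finally, $E[S(A)\mid\I]=|A|\,E[X_0\mid\I]$, so $\norm{E[X_0\mid\I]}_2^2\leq C/|A|$ for arbitrarily large $|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The assertions about $\sigma^2$ are in Lemma \ref{lem}(ii). Fix $t\neq0$ and, suppressing the index $n$, write
\[
D=D_n,\qquad N=|D|,\qquad a=\frac{t}{\sqrt N},\qquad b=\frac{|\partial D|}{N},\qquad y=e^{-a^2\sigma^2/2}.
\]
Then $a,b\to0$, and $y$ is invariant with values in $[0,1]$. The characteristic function of $\varepsilon\sigma$ at $t$ is $E[y^N]$. By L\'evy's continuity theorem we have to show that
\[
\Delta_n:=E\big[e^{\ii aS(D)}-y^N\big]\longrightarrow0.
\]

\medskip\noindent\emph{Step 1: the error as one expectation.}
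For $j\in D$ let
\[
A_j=\{k\in D:k<j\},\qquad Z_j=e^{\ii aS(A_j)}\,y^{N-1-|A_j|}.
\]
Replacing the factors $y$ by $e^{\ii aX_j}$ one at a time, in lexicographic order, gives
\[
e^{\ii aS(D)}-y^N=\sum_{j\in D}Z_j\,(e^{\ii aX_j}-y).
\]
Take expectations and shift the $j$-th term by $-j$. This gives
\[
\Delta_n=N\,E\big[U_n(e^{\ii aX_0}-y)\big],\qquad\text{where }U_n=\frac1N\sum_{j\in D}Z_j\circ T^{-j},\quad|U_n|\leq1.
\]
The variable $N(e^{\ii aX_0}-y-\ii aX_0)$ converges a.s.\ to $\frac{t^2}2(\sigma^2-X_0^2)$ and is bounded in modulus by $\frac{t^2}2(\sigma^2+X_0^2)$. It therefore converges in $L^1$. Since $\ii aN=-t^2/(\ii a)$, we obtain
\begin{equation}\label{taylor}
\Delta_n=\frac{t^2}{2}\Big(E\big[U_n(\sigma^2-X_0^2)\big]-\frac{2}{\ii a}E[U_nX_0]\Big)+o(1).
\end{equation}
It suffices to show that every subsequence has a further subsequence along which $\Delta_n\to0$. As $L^1$ is separable, the unit ball of $L^\infty$ is weak-$*$ sequentially compact. We may thus assume that, for some $U$ with $|U|\leq1$,
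\begin{equation}\label{weak}
E[U_nY]\longrightarrow E[UY]\qquad\text{for all }Y\in L^1.
\end{equation}

\medskip\noindent\emph{Step 2: $U$ is invariant.}
Let $v$ be a standard basis vector and suppose that $j,j+v\in D$. Then $A_j\subset A_{j+v}$. On the other hand, $k\mapsto k-v$ maps $A_{j+v}\setminus\partial D$ injectively into $A_j$. Hence $B=A_{j+v}\setminus A_j$ has at most $|\partial D|$ elements. The exponential function is $1$-Lipschitz on the closed left half-plane, so Lemma \ref{lem} gives
\[
\norm{Z_{j+v}-Z_j}_1\leq|a|\,\norm{S(B)}_1+\tfrac12a^2|B|\,E[\sigma^2]\leq|t|\sqrt{Cb}+\tfrac12t^2Cb.
\]
Now $U_n\circ T^v=N^{-1}\sum_{j:\,j+v\in D}Z_{j+v}\circ T^{-j}$. Compare this with $U_n$ term by term. At most $2|\partial D|$ indices $j$ occur in only one of the two sums, and therefore
\[
\norm{U_n\circ T^v-U_n}_1\leq2b+|t|\sqrt{Cb}+\tfrac12t^2Cb\longrightarrow0.
\]
By \eqref{weak} and stationarity, $U_n\circ T^v-U_n$ converges weak-$*$ to $U\circ T^v-U$. Thus $U\circ T^v=U$ a.s.

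\medskip\noindent\emph{Step 3: the linear term.}
We claim that
\begin{equation}\label{linear}
\frac1{\ii a}E[U_nX_0]\longrightarrow\sum_{k\in V}E[UX_kX_0].
\end{equation}
List the sites of $V$ in order of non-decreasing norm, and let $L_k$ be the set of sites listed after $k$. Then $L_k\subset V^{|k|}$ and $V\setminus L_k$ is finite. For finite $A\subset V$, removing the sites one at a time in this order gives
\[
e^{\ii aS(A)}=1+\sum_{k\in A}(e^{\ii aX_k}-1)\,e^{\ii aS(A\cap L_k)}.
\]
We have $Z_j\circ T^{-j}=w_je^{\ii aS(A_j-j)}$, where $w_j=y^{N-1-|A_j|}\in[0,1]$ is invariant and $A_j-j=\{k\in V:j+k\in D\}$. Averaging the last identity over $j$ with the weights $w_j$, we get
\[
U_n=\frac1N\sum_{j\in D}w_j+\sum_{k\in V}(e^{\ii aX_k}-1)U_{n,k},
\qquad
U_{n,k}=\frac1N\sum_{\substack{j\in D\\ j+k\in D}}w_je^{\ii aS((A_j-j)\cap L_k)}.
\]
Only finitely many $U_{n,k}$ are non-zero. Since $E[w_jX_0]=0$ by Lemma \ref{lem}(iii),
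\begin{equation}\label{series}
\frac1{\ii a}E[U_nX_0]=\sum_{k\in V}E[F_{n,k}X_0],\qquad\text{where }F_{n,k}=\frac{e^{\ii aX_k}-1}{\ii a}\,U_{n,k}.
\end{equation}
The variable $F_{n,k}$ is $\F_{|k|}$-measurable by Lemma \ref{lem}(i), and $|F_{n,k}|\leq|X_k|$. By \eqref{cov}, the $k$-th term of \eqref{series} is bounded in modulus by $c_k$, uniformly in $n$. In view of \eqref{proj}, we may pass to the limit term by term.

For fixed $k$, inequality \eqref{bdry} gives
\[
|U_{n,k}-U_n|\leq|k|\,b+|a|\sum_{l\in V\setminus L_k}|X_l|\longrightarrow0.
\]
Hence $(F_{n,k}-U_nX_k)X_0\to0$ a.s., and this variable is dominated by $2|X_kX_0|$. Together with \eqref{weak}, this shows that $E[F_{n,k}X_0]\to E[UX_kX_0]$, and \eqref{linear} follows.

\medskip\noindent\emph{Step 4: conclusion.}
Since $U$ is invariant, $E[UX_kX_0]=E[U\gamma_k]$ for every $k$. Inserting \eqref{weak} and \eqref{linear} into \eqref{taylor}, we find
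\[
\Delta_n\longrightarrow\frac{t^2}2\,E\Big[U\Big(\sigma^2-\gamma_0-2\sum_{k\in V}\gamma_k\Big)\Big]=0.\qedhere
\]
\end{proof}

\begin{Remark}
If $W$ is invariant and $|W|\leq1$, the same proof with $WZ_j$ and $Ww_j$ in place of $Z_j$ and $w_j$ gives $E[W(e^{\ii aS(D)}-y^N)]\to0$. The choice $W=e^{\ii s\sigma^2}$, $s\in\R$, shows that the pair $(|D_n|^{-1/2}S(D_n),\sigma^2)$ converges in distribution to $(\varepsilon\sigma,\sigma^2)$.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{B}
\textsc{Bolthausen, E.} (1982).
On the central limit theorem for stationary mixing random fields.
\textit{Ann. Probab.} \textbf{10} 1047--1050.

\bibitem{C}
\textsc{Cohen, G.} (2016).
A CLT for multi-dimensional martingale differences in a lexicographic order.
\textit{Stochastic Process. Appl.} \textbf{126} 1503--1510.

\bibitem{CSS}
\textsc{Curato, I.~V., Stelzer, R., and Str\"oh, B.} (2020).
Central limit theorems for stationary random fields under weak dependence with application to ambit and mixed moving average fields.
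arXiv:2007.10874.

\bibitem{D}
\textsc{Dedecker, J.} (1998).
A central limit theorem for stationary random fields.
\textit{Probab. Theory Related Fields} \textbf{110} 397--426.

\bibitem{DD}
\textsc{Dedecker, J., and Doukhan, P.} (2003).
A new covariance inequality and applications.
\textit{Stochastic Process. Appl.} \textbf{106} 63--80.

\bibitem{ES}
\textsc{El Machkouri, M., and Stoica, R.} (2009).
Asymptotic normality of kernel estimates in a regression model for random fields.
arXiv:0907.1519.

\bibitem{K}
\textsc{Krengel, U.} (1985).
\textit{Ergodic theorems.} Walter de Gruyter, Berlin.

\bibitem{R}
\textsc{Rio, E.} (1997).
About the Lindeberg method for strongly mixing sequences.
\textit{ESAIM Probab. Stat.} \textbf{1} 35--61.

\end{thebibliography}
\end{document}
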